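\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stat}[2]{\medskip\noindent{\sc #1.} {\em #2}\medskip}
\begin{document}

\begin{center}
{\Large\bf Scaling Functions of Geometrically Finite Mappings}

\medskip
{\large\bf A short proof of the smooth classification}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short, self-contained proofs of Jiang's theorems on the existence of the scaling function of a geometrically finite one-dimensional mapping and on the smooth classification of these mappings. The only distortion estimate is an inequality for a single iterate, which telescopes. The classification as first stated, by the scaling function and the asymmetries alone, fails in two degenerate situations. We give examples, supply the missing invariants, and prove the corrected theorem in every topological conjugacy class.
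\end{abstract}

\begin{center}{\bf Contents}\end{center}

\noindent \S1 Introduction.

\noindent \S2 Mappings and Their Invariants.

\S2.1 Geometrically finite mappings.

\S2.2 The dual space, scales and balances.

\noindent \S3 From Scaling Functions to Smooth Conjugacies.

\S3.1 Existence of the scaling function.

\S3.2 The classification.

\S3.3 Nondegenerate and degenerate classes.

\section*{\S1 Introduction}

{\bf Rigidity in dimension one.} A topological conjugacy between smooth mappings is seldom differentiable, and one looks for conditions that force it to be. For expanding mappings of the circle, Shub and Sullivan [SS] showed that absolute continuity of the conjugacy is enough.

Feigenbaum [F] used scaling functions to record the fine geometry of period doubling. Sullivan [S] showed that they classify hyperbolic Cantor sets up to smooth conjugacy. Bedford and Fisher [BF] gave another proof, using limits of rescaled inverse branches.

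Jiang [J2] extended the theory to geometrically finite mappings, which have critical points. His Theorem A says that the scaling function exists. His Theorem B says that a conjugacy is a $C^1$-diffeomorphism exactly when it preserves the scaling function and the asymmetries at the critical points. The later article [J3] states the classification for mixing classes, with the critical exponents added to the invariants.

The proof in [J2] rests on the Denjoy--Koebe distortion lemma of [J1], which is obtained by changing the differentiable structure and splitting orbits at their returns to the critical region. The conjugacy is then shown to be Lipschitz, hence differentiable almost everywhere, and its derivative is controlled by infinite products.

\medskip
{\bf The results.} We reprove both theorems without these steps. Definitions are recalled in \S2.

\stat{Theorem A}{Every geometrically finite mapping $f$ has a signed scaling function $s_f$.}

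Theorem B of [J2] is false as printed, so it must be corrected before it can be proved. Let $S$ be the finite set formed by the critical orbits and the boundary points. A \emph{backward orbit} of $x$ is an infinite sequence $x_1=x,x_2,\dots$ with $f(x_{n+1})=x_n$. Two kinds of point cause trouble.

\begin{itemize}
\item A critical point is \emph{hidden} if each of its backward orbits (there may be none) contains a second critical point.
\item An interior periodic point with positive multiplier is a \emph{barrier} if each of its backward orbits without turning points stays in $S$.
\end{itemize}

\noindent Both kinds lie in $S$ and are determined by the combinatorics. A barrier carries a number, its \emph{balance}, which compares the partition intervals on its two sides (\S2.2).

\stat{Theorem B}{A conjugacy $h$ between geometrically finite mappings $f$ and $g$ is a $C^1$-diffeomorphism if and only if $f$ and $g$ have the same signed scaling function, the same asymmetries at critical points, the same exponents at hidden critical points, and the same balances at barriers.}

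\stat{Corollary B1}{If these conditions hold and $f,g$ are $C^{1+\alpha}$-geometrically finite, then $h$ is a $C^{1+\alpha}$-diffeomorphism, with the same $\alpha$.}

Nothing is assumed about mixing, surjectivity, or relations among the critical orbits. When there are no hidden critical points and no barriers, these are exactly Theorem B and Corollary B1 of [J2]. The examples in \S3.3 show that neither added condition can be dropped.

\stat{Corollary B2}{Let $f$ be a geometrically finite mapping of an interval.

(a) If $f$ is mixing, it has no barrier. Thus the scaling function, the asymmetries and the exponents are complete invariants.

(b) If in addition all critical points are turning points, or no critical point is an iterate of another, then the scaling function and the asymmetries alone are complete invariants. The same is true of every unimodal $f$, mixing or not.}

We do not treat the discontinuity of $s_f$, or Theorem C of [J2] on eigenvalues.

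\medskip
{\bf The method and its sources.} Measure length by $dx/\dist(x,S)$. Near a point of $S$ with exponent $\gamma$, the mapping multiplies this length by $\gamma$, and its distortion is $\gamma-1$ times the length. So the distortion equals the gain in length, up to a H\"older error (Lemma 1). Along an orbit the gains telescope. It follows that rescaled inverse branches converge to smooth charts (Lemma 2). The scaling function determines these charts, and in them the conjugacy is the identity (Lemma 3).

The limit charts, and their use in building the conjugacy, come from the hyperbolic theory of [S] and [BF]. Similar charts for rational maps appear in [LM]. Measuring distortion with a metric of Poincar\'e type is also an established idea; see [Sw]. Summed along an orbit, Lemma 1 is a form of the distortion lemma of [J1]. Spreading smoothness along orbits is used in [J2], [J4] and [APP], and the puncture set of [APP] is a relative of our hidden points. Formula (6) below is the computation in Lemma B5 of [J2]. What we add is the one-step inequality, the resulting use of limit charts in the presence of critical points, and the correction of the statement.

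\section*{\S2 Mappings and Their Invariants}

\subsection*{\S2.1 Geometrically finite mappings}

Let $M$ be a compact interval or a circle, parametrized by arc length, and let $0<\alpha\le1$. A \emph{unit} is a positive $\alpha$-H\"older function on a compact interval. Products and real powers of units are units, and so is a unit composed with a Lipschitz map. The logarithm of a unit is $\alpha$-H\"older. A \emph{side} of a point $p$ is a sufficiently short closed interval with endpoint $p$.

The following restates the definition in [J2, \S3], together with the boundary convention made there.

\medskip\noindent{\sc Definition 1.} A $C^1$-mapping $f:M\to M$ is \emph{$C^{1+\alpha}$-geometrically finite} if the following hold.

\begin{enumerate}
\item[(i)] Each $p\in M$ has an \emph{exponent} $\gamma=\gamma_f(p)\ge1$ such that on each side of $p$
\begin{equation}
|f'(x)|=|x-p|^{\gamma-1}u_f(x),
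\end{equation}
where $u_f$ is a unit depending on $p$ and on the side.
\item[(ii)] The critical points, those with $\gamma>1$, form a finite nonempty set. Each has a finite orbit and none is periodic.
\item[(iii)] $f(\partial M)\subset\partial M$, and no boundary point is critical.
\item[(iv)] Let $S$ be the union of $\partial M$ and the critical orbits, and let $\eta_n$, $n\ge1$, consist of the closures of the components of $M\setminus f^{-(n-1)}(S)$. The largest length $\lambda_n$ of an interval of $\eta_n$ tends to zero exponentially.
\end{enumerate}

\noindent The mapping is \emph{geometrically finite} if this holds for some $\alpha$. It is \emph{mixing} if some iterate maps every interval of $\eta_1$ onto $M$.

\medskip
Since $f(S)\subset S$, the partitions are nested. Each interval of $\eta_{n+1}$ is mapped homeomorphically onto an interval of $\eta_n$. Integrating (1) gives
\begin{equation}
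|f(x)-f(p)|=|x-p|^{\gamma}v_f(x),
\end{equation}
where $v_f(x)=\int_0^1t^{\gamma-1}u_f(p+t(x-p))\,dt$ is again a unit.

The \emph{asymmetry} at an interior point $p$ is $\tau_f(p)=\lim_{t\downarrow0}f'(p+t)/f'(p-t)$. It is $1$ at noncritical points and negative exactly at turning points. Its modulus is $u_f(p+)/u_f(p-)$.

\subsection*{\S2.2 The dual space, scales and balances}

A \emph{history} is a sequence $a=(J_1,J_2,\dots)$ with $J_n\in\eta_n$ and $f(J_{n+1})=J_n$. Histories are the points of the dual space $\Sigma_f^*$ of [J2]: the word $\cdots r_{i_1}r_{i_0}$ there corresponds to $J_{n+1}=I_{r_{i_n}\cdots r_{i_0}}$. For $J\in\eta_n$, $n\ge2$, let $\widehat J$ be the interval of $\eta_{n-1}$ containing $J$.

\medskip\noindent{\sc Definition 2.} The \emph{signed scaling function} is
\[
s_f(a)=\pm\lim_{n\to\infty}|J_n|/|\widehat J_n|,
\]
with the sign of $f'$ in the interior of $J_1$, provided all these limits exist.

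\medskip\noindent{\sc Definition 3.} Let $p$ be a barrier of period $q$. Let $L_k,R_k\in\eta_{1+kq}$ be the intervals adjacent to $p$ on the left and on the right. The \emph{balance} at $p$ is $b_f(p)=\lim_{k\to\infty}|R_k|/|L_k|$.

\medskip
The last limit exists and is positive. Indeed, $f^q$ maps $L_{k+1}$ onto $L_k$ and $R_{k+1}$ onto $R_k$, and $(f^q)'$ is a unit near $p$. So consecutive ratios differ by a factor $1+O(\lambda_k^\alpha)$.

By a \emph{conjugacy} we mean an orientation-preserving homeomorphism $h$ with $h\circ f=g\circ h$ that takes the critical points of $f$ onto those of $g$. (The last requirement is implicit in [J2], which compares corresponding critical points.) It matches the partitions, histories, hidden points and barriers of the two mappings, as well as the signs of scales and asymmetries. Invariants are always compared through $h$. If $h$ has positive one-sided derivatives at a barrier $p$, then
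\begin{equation}
b_g(h(p))=b_f(p)\,h'(p+)/h'(p-).
\end{equation}

\section*{\S3 From Scaling Functions to Smooth Conjugacies}

\subsection*{\S3.1 Existence of the scaling function}

For a closed interval $T$ disjoint from $S$, and for noncritical points $x,y$, put
\[
\rho(T)=\int_T\frac{dt}{\dist(t,S)},\qquad
D(x,y)=\Bigl|\log\frac{|f'(x)|}{|f'(y)|}\Bigr|.
\]

\stat{Lemma 1}{There are $\delta,K>0$ such that, if $T=[x,y]$ has length at most $\delta$ and $f(T)$ is disjoint from $S$, then
\[
D(x,y)\le\rho(f(T))-\rho(T)+K|T|^\alpha .
\]}

\begin{proof}
The interval $T$ is also disjoint from $S$. Choose $\delta$ so small that on each interval of length $2\delta$ ending at a point $p\in S$, formulas (1) and (2) hold, $\dist(t,S)=|t-p|$, and $\dist(f(t),S)=|f(t)-f(p)|$.

If $T$ lies in such an interval, then $\rho(T)=\bigl|\log(|x-p|/|y-p|)\bigr|$, and likewise for $f(T)$. Taking logarithms in (1) and (2) gives
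\[
D(x,y)=(\gamma-1)\rho(T)+O(|T|^\alpha),\qquad
\rho(f(T))=\gamma\rho(T)+O(|T|^\alpha),
\]
and the inequality follows. Otherwise $\dist(T,S)\ge\delta$. Then $D(x,y)$ and $\rho(T)$ are both $O(|T|^\alpha)$, while $\rho(f(T))\ge0$.
\end{proof}

Given a history $a=(J_n)$ and an interval $T\subset J_1$, let $T_n\subset J_n$ be the interval mapped onto $T$ by $f^{n-1}$.

\stat{Lemma 2}{The limit $\mu_a(T)=\lim_{n\to\infty}|T_n|/|J_n|$ exists. For every sufficiently large $N$ there is a unit $w$ on $J_N$ such that $\mu_a(T)=\int_{T_N}w$ for all intervals $T\subset J_1$.}

\begin{proof}
For $n\ge N$ let $F_n:J_N\to J_n$ be the inverse of $f^{n-N}|J_n$, and write $x_n=F_n(x)$. Constants $K$ may depend on $a$ and $N$. We claim that for large $N$ the intervals $J_n$, $n\ge N$, contain no critical point, and
\begin{equation}
\sum_{n>N}D(x_n,y_n)\le K\sum_{n\ge N}|x_n-y_n|^\alpha\qquad(x,y\in J_N).
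\end{equation}

Suppose some $J_n$ is disjoint from $S$. Then so are all later ones. Take $N$ with $J_N\cap S=\emptyset$ and $\lambda_N\le\delta$, and add the inequalities of Lemma 1 for the intervals $[x_n,y_n]$, $n>N$. The $\rho$-terms telescope to at most $\rho([x,y])\le|x-y|/\dist(J_N,S)$. This gives (4).

Suppose instead that every $J_n$ meets $S$. With $k=\#S$, the interval $J_n=f^k(J_{n+k})$ then contains a periodic point of $S$. These finitely many points are not critical, and $|J_n|\to0$. So for large $n$ the $J_n$ stay a definite distance from the critical points, and (4) holds term by term. This proves the claim.

By the chain rule, $\log(F_n'(x)/F_n'(y))$ is a partial sum of a series whose terms have absolute values $D(x_m,y_m)$, $m>N$. Since $\sum\lambda_n^\alpha<\infty$, (4) shows that this series converges absolutely and that the $F_n$ have uniformly bounded distortion. Hence $|x_n-y_n|\le K\lambda_n|x-y|$. Substituting this into (4) gives
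\[
\bigl|\log(F_n'(x)/F_n'(y))\bigr|\le K|x-y|^\alpha\qquad(n\ge N).
\]
Thus, for fixed $y$, the functions $F_n'/F_n'(y)$ converge boundedly to a unit $w_0$. Therefore
\[
\frac{|T_n|}{|J_n|}=\frac{\int_{T_N}F_n'}{\int_{J_N}F_n'}
\longrightarrow\frac{\int_{T_N}w_0}{\int_{J_N}w_0},
\]
and we take $w=w_0/\int_{J_N}w_0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $a=(J_n)$ is a history, so is $\widehat a=(\widehat J_2,\widehat J_3,\dots)$. Lemma 2, applied to $\widehat a$ and $T=J_2$, gives $|J_n|/|\widehat J_n|\to\mu_{\widehat a}(J_2)>0$.
\end{proof}

\subsection*{\S3.2 The classification}

Let $h$ be a conjugacy from $f$ to $g$, and choose $\alpha$ so that both are $C^{1+\alpha}$-geometrically finite. Call $h$ \emph{smooth} on a compact interval if it is $C^1$ there and $h'$ is a unit. If $x$ is not critical and $h$ is smooth near $x$, then $h$ is smooth near $f(x)$, because locally $h=g\circ h\circ f^{-1}$.

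\stat{Lemma 3}{If $s_f=s_g$, then $h$ is smooth near each point outside $S$ that has a backward orbit, and on each side of each periodic point.}

\begin{proof}
Fix a history $a=(J_n)$. Let $T\subset J_1$ belong to $\eta_k$, $k\ge2$. Then $a'=(f^{k-1}(T),\dots,f(T),T_1,T_2,\dots)$ is a history, and
\[
\mu_a(T)/\mu_a(\widehat T)=\lim|T_n|/|\widehat{T_n}|=|s_f(a')|.
\]
Since $\mu_a(J_1)=1$, the scaling function determines $\mu_a(T)$ for every partition interval $T\subset J_1$. Hence $\mu_{h(a)}(h(T))=\mu_a(T)$ for these intervals. Their endpoints are dense, so by additivity and continuity the equality holds for all intervals $T\subset J_1$.

Take $N$ large. Let $W_f$ and $W_g$ be the primitives of the units given by Lemma 2 on $J_N$ and $h(J_N)$, vanishing at the left endpoints. We have shown that $W_g\circ h=W_f$. So $h=W_g^{-1}\circ W_f$ is smooth on $J_N$.

Now let $x\notin S$ have a backward orbit $(x_n)$. Each $x_n$ is interior to an interval $J_n\in\eta_n$, and these intervals form a history. Thus $h$ is smooth near $x_N$ for large $N$. No $x_n$ is critical, so $h$ is smooth near $x$.

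Finally, fix a side of a point $p$ of period $q$. For $n\equiv1\pmod{2q}$ let $J_n\in\eta_n$ contain that side. As $f^{2q}$ preserves each side of $p$, these intervals and their images form a history. So $h$ is smooth on that side.
\end{proof}

\stat{Lemma 4}{Let $U$ be a side of a point $p$.

(a) If $h$ is $C^1$ with positive derivative on $U$ and on $f(U)$, then $\gamma_f(p)$ and $\gamma_g(h(p))$ have a common value $\gamma$, and the one-sided values satisfy
\begin{equation}
h'(p)^\gamma\,u_g(h(p))=h'(f(p))\,u_f(p).
\end{equation}

(b) If $\gamma_f(p)=\gamma_g(h(p))$ and $h$ is smooth on $f(U)$, then $h$ is smooth on $U$.}

\begin{proof}
In both cases $h$ is $C^1$ on $U\setminus\{p\}$, where the chain rule gives
\[
h'(x)\,|g'(h(x))|=h'(f(x))\,|f'(x)|.
\]
For (a), insert (1) and let $x\to p$.

For (b), put $r(x)=|h(x)-h(p)|/|x-p|$. On $f(U)$ we have, as in (2), $|h(y)-h(f(p))|=|y-f(p)|\,v_h(y)$ with $v_h$ a unit. By (2) and (1), the conjugacy equation and its derivative read
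\[
r^\gamma\cdot(v_g\circ h)=(v_h\circ f)\cdot v_f,\qquad
h'\cdot r^{\gamma-1}\cdot(u_g\circ h)=(h'\circ f)\cdot u_f .
\]
The first identity bounds $r$ away from $0$ and $\infty$. The second then bounds $h'$, so $h$ is Lipschitz on $U$. Consequently $v_g\circ h$ and $u_g\circ h$ are units. The first identity now shows that $r$ extends to a unit on $U$, and the second shows that $h'$ does.
\end{proof}

\begin{proof}[Proof of Theorem B and Corollary B1]
Suppose $h$ is a $C^1$-diffeomorphism. It distorts the ratio $|J_n|/|\widehat J_n|$ by a factor tending to $1$, so $s_f=s_g$. Lemma 4(a), used on both sides of a critical point, shows that exponents and asymmetries agree. Balances agree by (3).

Conversely, suppose the four conditions hold.

\smallskip
\emph{Step 1: every forward orbit contains a point to which Lemma 3 applies.} An orbit that meets $S$ contains a periodic point. Any other orbit has two points $y$ and $f^k(y)$, $k\ge1$, interior to the same $I\in\eta_1$. The interval of $\eta_{k+1}$ containing $y$ lies in $I$ and is mapped onto $I$ by $f^k$. So $f^k(I)\supset I$, and $y\notin S$ has a backward orbit.

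\smallskip
\emph{Step 2: $h$ is smooth on each side of every point.} By Step 1 it suffices to pass this property from $f(p)$ to $p$. If the exponents at $p$ and $h(p)$ agree, apply Lemma 4(b). The only other possibility is that $p$ is a critical point that is not hidden. Then $p$ has a backward orbit with no further critical point. The points of this orbit are distinct, since $p$ is not periodic, so one of them lies outside $S$. By Lemma 3, $h$ is smooth near that point, and hence near $p$.

\smallskip
\emph{Step 3: the one-sided derivatives agree.} For interior points $p$ put $j(p)=\log(h'(p+)/h'(p-))$, and call $p$ a \emph{corner} if $j(p)\ne0$. Divide the identities (5) for the two sides of $p$. The asymmetries cancel, leaving
\begin{equation}
\gamma_f(p)\,j(p)=
\begin{cases}
j(f(p))&\text{if $f$ is increasing near $p$,}\\
-j(f(p))&\text{if $f$ is decreasing near $p$,}\\
0&\text{if $p$ is a turning point.}
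\end{cases}
\end{equation}
So a turning point is never a corner, and any other interior point is a corner exactly when its image is.

Suppose a corner exists. Its forward orbit consists of corners, so by Step 1 and Lemma 3 it contains a periodic corner $p$. The multiplier of $p$ is positive, since otherwise (6) gives $j(p)=-j(p)$. Every point on a backward orbit of $p$ without turning points is a corner, and therefore lies in $S$ by Lemma 3. Thus $p$ is a barrier. But the balances agree, so (3) gives $j(p)=0$, a contradiction.

\smallskip
Hence $h$ is smooth near every point. By compactness it is a $C^{1+\alpha}$-diffeomorphism.
\end{proof}

\subsection*{\S3.3 Nondegenerate and degenerate classes}

\begin{proof}[Proof of Corollary B2]
Let $f^k$ map $I\in\eta_1$ onto the interval $M$, and let $y$ be an interior point of $M$. Then $f^k-y$ changes sign at some interior point $x$ of $I$. We have $x\notin S$, and none of $x,\dots,f^{k-1}(x)$ is a turning point. Repeating this gives a backward orbit of $y$ that leaves $S$ and has no turning point after $y$. So there is no barrier. If all critical points are turning points, it also follows that none is hidden. If no critical point is an iterate of another, none is hidden because $f$ is onto.

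In the unimodal case we may take $M=[0,1]$ and $f(0)=f(1)=0$, with a maximum at the only critical point $c$. Then $f(x)>x$ on $(0,c]$. Otherwise $f$ would map some $[0,x]$ injectively into itself, and each $f^{-n}(S)$ would have at most $\#S$ points there, contrary to $\lambda_n\to0$. So every point of $(0,f(c))$ has a backward orbit that continues in $(0,c)$ and decreases to $0$. This applies to $c$ and to every interior periodic point. Hence $c$ is not hidden and there is no barrier.
\end{proof}

\noindent{\sc Example 1} (a barrier). The polynomial $P(x)=4x^3-3x$ maps $[-1,1]$ onto itself and fixes both endpoints with derivative $9$. For $0<t<1$, let $f_t:[0,1]\to[0,1]$ be an affinely rescaled copy of $P$ on each of $[0,t]$ and $[t,1]$. Its derivative is Lipschitz. Its four critical points have exponent $2$ and asymmetry $-1$, and they map to fixed points. The identity $P(\cos\theta)=\cos3\theta$ gives $\lambda_n\le\pi3^{-n}$. So $f_t$ is geometrically finite.

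Let $h$ fix $0$ and $1$, send $1/2$ to $1/3$, and be affine on each half of $[0,1]$. It conjugates $f_{1/2}$ to $f_{1/3}$, and it is the only conjugacy, since a conjugacy must match the ordered partitions. It preserves all scales, exponents and asymmetries, but it is not differentiable at $1/2$. Here $t$ is a barrier of $f_t$, with balance $(1-t)/t$.

On the circle this can happen even for a mixing mapping. Conjugate $P$ by a $C^\infty$-diffeomorphism of $[-1,1]$ with unequal derivatives at the two ends, and then glue the ends together.

\medskip
\noindent{\sc Example 2} (a hidden critical point). Let $Q(x)=\kappa x(1-x)$, with $\kappa\approx3.6786$ chosen so that $Q^3(1/2)$ is the nonzero fixed point. A quadratic polynomial with strictly preperiodic critical point uniformly expands an orbifold metric near its Julia set [M, \S19]. Here the Julia set contains $[0,1]$, where that metric has finite length and dominates a multiple of $dx$. So $Q$ is geometrically finite on $[0,1]$.

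Choose an endpoint $c\in(\kappa/4,1)$ of one of its partition intervals. For $m=3,5$, let $k_m$ be an increasing $C^\infty$ homeomorphism of $[0,1]$ that is the identity on $Q([0,1])=[0,\kappa/4]$, equals $c+(x-c)^m$ near $c$, and has positive derivative away from $c$. Put $f_m=Q\circ k_m$. Since $k_m\circ Q=Q$, we have $k_m\circ f_m=Q\circ k_m$. The critical points $1/2$ and $c$ of $f_m$ are strictly preperiodic. The partitions of $f_m$ refine the images of those of $Q$ under the H\"older map $k_m^{-1}$. So $f_m$ is geometrically finite.

The conjugacy $h=k_5^{-1}\circ k_3$ from $f_3$ to $f_5$ is the identity on $[0,\kappa/4]$, which contains every interval of every history. So the scaling functions agree, as do any balances. For both mappings the asymmetries are $-1$ at $1/2$ and $1$ at $c$. But the exponents at the hidden point $c$ are $3$ and $5$, so $f_3$ and $f_5$ are not $C^1$-conjugate. In particular the scaling function need not determine the exponents, contrary to Corollary A2 of [J2].

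\section*{References}

\begin{itemize}
\item[{[APP]}] J. F. Alves, V. Pinheiro and A. A. Pinto, Explosion of smoothness for conjugacies between multimodal maps, arXiv:1111.5554.
\item[{[BF]}] T. Bedford and A. M. Fisher, Ratio geometry, rigidity and the scenery process for hyperbolic Cantor sets, arXiv:math/9405217.
\item[{[F]}] M. J. Feigenbaum, Presentation functions, fixed points, and a theory of scaling function dynamics, J. Statist. Phys. 52 (1988), 527--569.
\item[{[J1]}] Y. Jiang, Dynamics of certain smooth one-dimensional mappings I: The $C^{1+\alpha}$-Denjoy--Koebe distortion lemma, arXiv:math/9201277.
\item[{[J2]}] Y. Jiang, Dynamics of certain smooth one-dimensional mappings III: Scaling function geometry, arXiv:math/9201287.
\item[{[J3]}] Y. Jiang, Smooth classification of geometrically finite one-dimensional maps, Trans. Amer. Math. Soc. 348 (1996), 2391--2412.
\item[{[J4]}] Y. Jiang, Differentiable rigidity and smooth conjugacy, Ann. Acad. Sci. Fenn. Math. 30 (2005), 361--383.
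\item[{[LM]}] M. Lyubich and Y. Minsky, Laminations in holomorphic dynamics, J. Differential Geom. 47 (1997), 17--94.
\item[{[M]}] J. Milnor, \emph{Dynamics in One Complex Variable}, third edition, Princeton University Press, 2006.
\item[{[SS]}] M. Shub and D. Sullivan, Expanding endomorphisms of the circle revisited, Ergodic Theory Dynam. Systems 5 (1985), 285--289.
\item[{[S]}] D. Sullivan, Differentiable structures on fractal-like sets, determined by intrinsic scaling functions on dual Cantor sets, Proc. Sympos. Pure Math. 48 (1988).
\item[{[Sw]}] G. \'Swi\c{a}tek, One-dimensional maps and Poincar\'e metric, arXiv:math/9201274.
\end{itemize}

\end{document}
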